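\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sw}{sw}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EM}{\mathbf{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dimf}{\dim_{\mathrm{fld}}}
\newcommand{\dims}{\dim_{\mathbb{S}}}

\begin{document}

\title[Infinite-dimensional alphabets]{Sofic mean dimension and\\ infinite-dimensional alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sofic mean dimension of full shifts and of finite group actions when the underlying compact metrizable space $K$ is allowed to be infinite-dimensional. We prove a dichotomy: the sofic mean dimension of a full shift over $K$ is either infinite or equal to the largest cohomological dimension of $K$ over a field. The same holds for an action of a finite group on $K$, after multiplication by the order of the group.

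We then show that the value is finite whenever $K$ has finite stable cohomotopy dimension. As a consequence, every positive integer is the mean dimension of the full shift over some infinite-dimensional continuum. This gives negative answers to a problem of Tsukamoto and to the two problems of Jin and Qiao. We also show that ordinary cohomological dimensions do not decide which side of the dichotomy occurs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Mean dimension was introduced by Gromov \cite{Gromov} and developed for amenable groups by Lindenstrauss and Weiss \cite{LW}. Li \cite{Li} extended it to actions of countable sofic groups, and proved that the two notions agree for infinite amenable groups. We write $\mdim_\Sigma(X,G)$ for the sofic mean dimension of an action $(X,G)$ with respect to a sofic approximation sequence $\Sigma$. A \emph{compactum} is a nonempty compact metrizable space, and a \emph{continuum} is a connected compactum.

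The basic example of the theory is the full shift $(K^G,\sigma_G)$ over a compactum $K$. Tsukamoto \cite{Tsukamoto} computed its mean dimension for $G=\Z$ and finite-dimensional $K$. Jin and Qiao \cite[Theorems 1.3 and 1.4]{JQ} extended this computation to sofic groups and to finite group actions. They proved that, if $\dim K<\infty$, then
\begin{equation}\label{eq:JQ}
\mdim_\Sigma(K^G,\sigma_G)=\inf_{n\in\N}\frac{\dim K^n}{n},\qquad
\mdim_\Sigma(K,G)=\frac1{|G|}\inf_{n\in\N}\frac{\dim K^n}{n}.
\end{equation}
Here $G$ is any sofic group in the first formula, and a finite group acting on $K$ in the second. For arbitrary $K$ they proved that $\mdim_\Sigma(K^G,\sigma_G)$ and $|G|\cdot\mdim_\Sigma(K,G)$ depend on $K$ alone. (For general actions the choice of $\Sigma$ does matter \cite{LL}.)

For infinite-dimensional $K$ the value itself was left open. Tsukamoto \cite[Problem 1.3]{Tsukamoto} asked whether the mean dimension of $K^\Z$ is then always infinite. Jin and Qiao \cite[Subsection 1.4]{JQ} asked the same question for both quantities in \eqref{eq:JQ}. We know of no earlier solution to these problems.

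Let $\dim_\Lambda K$ denote the cohomological dimension with coefficients in an abelian group $\Lambda$, and put
$$\dimf K=\sup\{\dim_FK:\ F=\Q\ \text{ or }\ F=\Z/p,\ p\text{ prime}\}.$$
This number equals $\inf_n\dim_\Z(K^n)/n$; see \eqref{eq:powers}. For finite-dimensional $K$ it is therefore the infimum in \eqref{eq:JQ}. Our first theorem makes no assumption on $K$.

\begin{theorem}[Main theorem 1]\label{main1}
Let $K$ be a compactum and let $\Sigma$ be a sofic approximation sequence for a sofic group $G$. Then
$$\mdim_\Sigma(K^G,\sigma_G)\in\{\dimf K,\ +\infty\}.$$
If $G$ is finite and acts continuously on $K$, then also
$$|G|\cdot\mdim_\Sigma(K,G)\in\{\dimf K,\ +\infty\}.$$
\end{theorem}

Thus the formulas \eqref{eq:JQ}, with $\dim_\Z$ in place of $\dim$, hold whenever their left-hand sides are finite. In particular, the mean dimension of a full shift is always an integer or $+\infty$.

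Our second theorem answers all three problems in the negative.

\begin{theorem}[Main theorem 2]\label{main2}
For every positive integer $d$ there is an infinite-dimensional continuum $K$ such that
$$\mdim_\Sigma(K^G,\sigma_G)=d$$
for every sofic group $G$ and every $\Sigma$, and such that $\mdim_\Sigma(K,G)=d/|G|$ for every continuous action of a finite group $G$ on $K$ and every $\Sigma$. In particular, the classical mean dimension of $(K^\Z,\sigma_\Z)$ is $d$.
\end{theorem}

An alphabet of positive dimension gives mean dimension at least $1$ \cite[Remark 1.4]{Tsukamoto}. So Theorem \ref{main2} realizes every finite value that Theorem \ref{main1} leaves possible for infinite-dimensional alphabets.

\subsection{Strategy}
By the main proposition of \cite{JQ}, everything reduces to the growth in $n$ of the $\epsilon$-width dimension of $K^n$. We express this growth as follows. Given a map $f$ from $K$ to a finite complex $P$, we ask into which skeleton of $P^n$ the Cartesian power $f^n$ can be pushed, if no point may leave the closed cell that contains it. The lower bound $\dimf K$ comes from the cohomological argument of Gromov \cite[\S2.6]{Gromov} and Tsukamoto \cite[Lemma 3.1]{Tsukamoto}. The new ingredients are two upper bounds.

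The first upper bound starts from $\dim_\Z K\le d$. Up to a push of this kind, $f$ factors through a finer complex whose $k$-skeleton goes into the $d$-skeleton of $P$, and $k$ can be taken as large as we like. This is a form of Edwards' criterion \cite{Walsh}. If the width of $K^n$ grows at most linearly at all scales, with a common slope, then only $O(n/k)$ coordinates need to lie outside that $k$-skeleton. Hence any finite slope improves to the slope $d$.

The second upper bound uses stable cohomotopy. The obstructions to pushing $f$ into a low skeleton are unstable. They become stable once $f$ is multiplied by the identity of a complex $Z$ of large dimension, and the required dimension of $Z$ depends only on $f$. We treat the coordinates of $K^n$ one at a time, and let the coordinates already treated play the role of $Z$. The instability then costs only an additive constant, independent of $n$.

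The closest precedent we know for the second bound is the compression theorem of \cite{OA1}, which is applied to the radius of comparison in \cite{OA2,EN}. It uses complex cobordism and nilpotence to push a positive proportion of the factors of a high power of a cube-valued map to the boundary. It also passes from a stable statement to an actual map by padding. We use neither that theorem nor the nilpotence theorem.

Finally we need an infinite-dimensional compactum to which the second bound applies. We build it by the inverse limit method of Dranishnikov \cite{DranAlex}, Dydak and Walsh \cite{DW} and Levin \cite{Levin}. The homotopy-theoretic input is the extension of Miller's theorem \cite{Miller} to infinite loop spaces \cite{McGibbon,Levy}.

\subsection{Quantitative main results}
The \emph{stable cohomotopy dimension} $\dims K$ is the supremum of the integers $q\geq0$ for which the stable cohomotopy group $\pi_s^q(K,A)$ is nonzero for some closed $A\subset K$. It is a generalized cohomological dimension in the sense of \cite{DranGen}. It is at most $\dim K$, and we shall see that it can be finite when $\dim K$ is infinite. The next theorem therefore contains \eqref{eq:JQ} as a proper special case.

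\begin{theorem}[Main theorem 3]\label{main3}
Let $K$ be a compactum with $\dims K<\infty$. For every sofic group $G$ and every $\Sigma$,
$$\mdim_\Sigma(K^G,\sigma_G)=\inf_{n\in\N}\frac{\dim_\Z K^n}{n}<\infty.$$
For every continuous action of a finite group $G$ on $K$, the number $|G|\cdot\mdim_\Sigma(K,G)$ has the same value.
\end{theorem}

Stable cohomotopy cannot be replaced here by integral cohomology.

\begin{theorem}[Main theorem 4]\label{main4}
There is a continuum $K$ with $\dim_\Z K\le3$ all of whose full shifts have infinite sofic mean dimension. Moreover, there are two infinite-dimensional compacta, both of cohomological dimension $3$ for every nonzero coefficient group, whose full shifts have sofic mean dimension $3$ and $+\infty$, respectively.
\end{theorem}

The continuum in Theorem \ref{main4} is essentially Dranishnikov's example \cite{DranAlex}. What we add is the computation of its mean dimension.

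\subsection{Further discussion on open problems}
Theorem \ref{main1} determines the value whenever it is finite. Theorem \ref{main3} gives a sufficient condition for finiteness, and Theorem \ref{main1} together with Lemma \ref{below} gives sufficient conditions for the value to be infinite. We do not obtain a condition which is both necessary and sufficient. In particular, we leave the following question open.
\begin{itemize}
\item Is there a compactum $K$ with $\dims K=\infty$ whose full shift has finite mean dimension?
\end{itemize}

\subsection{Organization of the paper}
Section 2 fixes the notation and translates widths into a question about skeleta. Section 3 states the main proposition and derives Theorems \ref{main1}--\ref{main4} from it. The main proposition is proved in Section 4 (the dichotomy), Section 5 (the stable upper bound) and Section 6 (the examples).

\section{Review of sofic mean dimension and cohomological dimension}

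All maps between spaces are continuous. For a map $f$ we write $f^n=f\times\cdots\times f$ for its Cartesian power.

\subsection{Widths and sofic mean dimension}
Let $\rho$ be a compatible metric on a compactum $K$. A map defined on $K$ is an \textbf{$\epsilon$-embedding} if any two points with the same image are at distance less than $\epsilon$. The number $\Widim_\epsilon(K,\rho)$ is the least dimension of a compactum into which $K$ has an $\epsilon$-embedding. On $K^n$ we use the maximum metric $\rho_\infty$. The sequence $\Widim_\epsilon(K^n,\rho_\infty)$ is finite and subadditive, so we can define
$$\sw(K)=\sup_{\epsilon>0}\ \lim_{n\to\infty}\frac{\Widim_\epsilon(K^n,\rho_\infty)}{n}\in[0,+\infty].$$
This number does not depend on $\rho$, does not increase on passing to a closed subset, and satisfies
\begin{equation}\label{eq:sw}
\begin{gathered}
\sw(K)\le\dim K,\qquad \sw(K^m)=m\sw(K),\\
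\sw(K\times K')\le\sw(K)+\sw(K').
\end{gathered}
\end{equation}

A \textbf{sofic approximation sequence} $\Sigma$ for a countable group $G$ is a sequence of maps $\sigma_i:G\to\Sym(d_i)$, with $d_i\to\infty$, which is asymptotically multiplicative and asymptotically free for the normalized Hamming distance. Let $G$ act on a compactum $(X,\rho)$. For a finite set $S\subset G$ and $\delta>0$, let $\Map(\rho,S,\delta,\sigma_i)$ be the set of $\phi\in X^{d_i}$ such that $d_i^{-1}\sum_l\rho(s\phi_l,\phi_{\sigma_i(s)(l)})^2\le\delta^2$ for all $s\in S$. Then
$$\mdim_\Sigma(X,G)=\sup_{\epsilon>0}\ \inf_{S,\delta}\ \limsup_{i\to\infty}\frac{\Widim_\epsilon(\Map(\rho,S,\delta,\sigma_i),\rho_\infty)}{d_i}.$$
We use this definition only through the following result.

\begin{theorem}[{Jin and Qiao \cite[Theorem 3.1]{JQ}}]\label{JQ}
Let $K$ be a compactum and let $\Sigma$ be a sofic approximation sequence for $G$. Then $\mdim_\Sigma(K^G,\sigma_G)=\sw(K)$. If $G$ is finite and acts continuously on $K$, then $\mdim_\Sigma(K,G)=\sw(K)/|G|$.
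\end{theorem}

\subsection{Cohomology of compacta}
Let $h$ be a cohomology theory represented by an $\Omega$-spectrum $(h_q)$ of CW complexes. For a compact metrizable pair $(X,A)$, let $h^q(X,A)$ be the group of pointed homotopy classes of maps $X/A\to h_q$, where $X/\emptyset$ is $X$ with a disjoint base point. This is the \v Cech extension of $h$. It has exact sequences of pairs and triples, and Mayer--Vietoris sequences for closed covers. It is \emph{continuous}: it takes inverse limits of compact pairs to direct limits. We also use that maps from closed subsets of compacta to CW complexes extend to neighbourhoods, and that they satisfy Borsuk's homotopy extension theorem.

We need ordinary cohomology $H^*(\,\cdot\,;\Lambda)$, complex $K$-theory mod $p$, and stable cohomotopy $\pi_s^*$. The first is represented by the Eilenberg--Mac Lane complexes $\EM(\Lambda,q)$. The last is represented by the spaces $QS^q$, where $Q=\Omega^\infty\Sigma^\infty$. The stable cohomotopy groups of a finite CW pair are finitely generated, and they vanish above its dimension.

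For $h=H^*(\,\cdot\,;\Lambda)$ or $h=\pi_s^*$, let $\dim_hK$ be the supremum of the $q\ge0$ such that $h^q(K,A)\ne0$ for some closed $A\subset K$. This defines $\dim_\Lambda K$ and $\dims K$. Both are at most $\dim K$, because $h_q$ is $(q-1)$-connected. The exact sequence of a triple gives
\begin{equation}\label{eq:triple}
h^q(B,A)=0\qquad\text{for closed }A\subset B\subset K\text{ and }q>\dim_hK.
\end{equation}

A complex $L$ is an \textbf{absolute extensor} for $K$ if every map from a closed subset of $K$ to $L$ extends over $K$. The following classical facts hold for every compactum $K$; see \cite[\S\S1--3]{DranSurvey}.
\begin{itemize}
\item[(D1)] $\dim_\Lambda K\le\dim_\Z K$ for all $\Lambda$. If $\dim K<\infty$, then $\dim_\Z K=\dim K$.
\item[(D2)] $\dim_\Z K\le\dimf K+1$.
\item[(D3)] $\dim_F(K\times K')=\dim_FK+\dim_FK'$ for every field $F$ and every compactum $K'$.
\item[(D4)] For $d\ge1$, we have $\dim_\Lambda K\le d$ if and only if $\EM(\Lambda,d)$ is an absolute extensor for $K$.
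\end{itemize}
By (D1)--(D3),
\begin{equation}\label{eq:powers}
n\dimf K\le\dim_\Z K^n\le n\dimf K+1\qquad(n\in\N).
\end{equation}

\subsection{Modifications}
In Sections 2--5 the unqualified word \textbf{complex} means a finite polytopal complex. Its cells are closed convex polytopes, and a nonempty intersection of cells is a common face. Products of complexes carry the product cell structure. We write $P^{(k)}$ for the $k$-skeleton of $P$, and $c(y)$ for the smallest cell containing a point $y$. The $k$-skeleton of a single cell is $(k-1)$-connected.

A map $g:X\to P$ is a \textbf{modification} of a map $f:X\to P$ if $g(x)\in c(f(x))$ for all $x\in X$. In that case all the maps $(1-t)f+tg$, $0\le t\le1$, are modifications of $f$. Put
$$w(f)=\min\{k:\ f\text{ has a modification with image in }P^{(k)}\}.$$

\begin{lemma}\label{translate}
Let $K$ be a compactum.
\begin{itemize}
\item[(a)] For every $\epsilon>0$ there is a map $f$ from $K$ to a finite simplicial complex such that $\Widim_\epsilon(K^n,\rho_\infty)\le w(f^n)$ for all $n$.
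\item[(b)] For every map $f$ from $K$ to a finite simplicial complex $P$ there is $\epsilon>0$ such that $w(f^n)\le\Widim_\epsilon(K^n,\rho_\infty)$ for all $n$.
\end{itemize}
Consequently $\sw(K)=\sup_f\limsup_n w(f^n)/n$.
\end{lemma}

\begin{proof}
(a) Take a finite open cover of $K$ by sets of diameter less than $\epsilon$. Let $f$ be the map to its nerve given by a subordinate partition of unity. Suppose that $g$ is a modification of $f^n$ and $g(x)=g(y)$. For each $i$ the simplices $c(f(x_i))$ and $c(f(y_i))$ intersect, so they share a vertex. Hence $x_i$ and $y_i$ lie in a common member of the cover. Thus $g$ is an $\epsilon$-embedding.

(b) For a vertex $v$ of $P$, let $U_v$ be the preimage under $f$ of the open star of $v$. Choose $\epsilon$ so that every subset of $K$ of diameter at most $\epsilon$ lies in some $U_v$. Consider an $\epsilon$-embedding of $K^n$ into a compactum of dimension $q$. Each of its fibres lies in a box $U_{v_1}\times\cdots\times U_{v_n}$. By compactness, so does the preimage of a small neighbourhood of each point. Pulling back a fine open cover of multiplicity at most $q+1$, we obtain a finite open cover $\mathcal W$ of $K^n$, of multiplicity at most $q+1$, each of whose members $W$ lies in a box. Let $v(W)=(v_1,\dots,v_n)$ be the vertex of $P^n$ that labels one such box. If $x\in W$, then $v(W)$ is a vertex of $c(f^n(x))$.

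Let $N$ be the nerve of $\mathcal W$, so $\dim N\le q$. The members of a simplex $s$ of $N$ have a common point. So there is a smallest cell $e(s)$ of $P^n$ containing $v(W)$ for all $W\in s$, and $e(s')\subset e(s)$ when $s'\subset s$. Since $e(s)^{(r)}$ is $(r-1)$-connected, induction over the skeleta of $N$ gives a map $a:N\to P^n$ with $a(s)\subset e(s)^{(\dim s)}$ for all $s$. Let $\nu:K^n\to N$ be given by a partition of unity subordinate to $\mathcal W$. The point $\nu(x)$ lies in the simplex $s_x=\{W:x\in W\}$, and $e(s_x)\subset c(f^n(x))$. Hence $a\circ\nu$ is a modification of $f^n$ with image in $(P^n)^{(q)}$.
\end{proof}

\subsection{Polyhedral approximations}\label{approx}
Let $f$ be a map from a compactum $K$ to a finite simplicial complex $P$. We can write $K$ as the limit of an inverse sequence of compact polyhedra $X_0\leftarrow X_1\leftarrow\cdots$, with projections $p_j:K\to X_j$, in such a way that $f=f_j\circ p_j$ for piecewise linear maps $f_j:X_j\to P$ which commute with the bonding maps.

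To see this, embed $K$ in $[0,1]^\N$, and let $\Gamma_j\subset P\times[0,1]^j$ be the image of $x\mapsto(f(x),x_1,\dots,x_j)$. Put $X_0=P$. Triangulate $X_{j-1}\times[0,1]$ with mesh less than $1/j$, and let $X_j$ be the union of the simplices that meet $\Gamma_j$. The bonding maps and the maps $f_j$ are coordinate projections, and the limit is the graph of $f$.

For a subcomplex $B\subset P$, put $X_j(B)=f_j^{-1}(B)$. This is a subpolyhedron of $X_j$, and $\varprojlim X_j(B)=f^{-1}(B)$. By continuity and \eqref{eq:triple}, every simplex $\sigma$ of $P$ satisfies
\begin{equation}\label{eq:die}
\varinjlim_j\ h^q\bigl(X_j(\sigma),X_j(\partial\sigma)\bigr)=0\qquad\text{for }q>\dim_hK.
\end{equation}

\section{Main proposition}

\subsection{Statement of the main proposition}

\begin{theorem}[Main proposition]\label{main0}\leavevmode
\begin{itemize}
\item[(i)] Every compactum $K$ satisfies $\sw(K)\ge\dimf K$. If $\sw(K)<\infty$, then $\sw(K)=\dimf K$.
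\item[(ii)] Let $K$ be a compactum with $\dims K\le d<\infty$. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that
$$\Widim_\epsilon(K^n,\rho_\infty)\le dn+C_\epsilon\qquad(n\in\N).$$
In particular $\sw(K)\le d$.
\item[(iii)] There is an infinite-dimensional continuum $K_0$ with $\dims K_0\le2$ and with $\dim_FK_0=1$ for every prime field $F$.
\item[(iv)] There is a continuum $K_1$ with $\dim_\Z K_1\le3$ and $\sw(K_1)\ge4$.
\end{itemize}
\end{theorem}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
Combine Theorem \ref{main0}(i) with Theorem \ref{JQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By (ii) and (iii), $\sw(K_0)$ is finite, so (i) gives $\sw(K_0)=1$. The continuum $K=K_0\times[0,1]^{d-1}$ is infinite-dimensional. We have $\sw(K)\le d$ by \eqref{eq:sw}, and $\sw(K)\ge\dim_\Q K=d$ by (i) and (D3). Now apply Theorem \ref{JQ}. The last assertion follows because sofic and classical mean dimension agree for $\Z$ \cite[Section 3]{Li}.
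\end{proof}

\subsection{Proof of the quantitative main theorems}

\begin{proof}[Proof of Theorem \ref{main3}]
By (ii), $\sw(K)$ is finite. By (i) and \eqref{eq:powers}, it equals $\dimf K=\inf_n\dim_\Z(K^n)/n$. Now apply Theorem \ref{JQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
We have $\sw(K_1)\ge4>\dimf K_1$, so (i) forces $\sw(K_1)=+\infty$. In particular $K_1$ is infinite-dimensional.

Consider the disjoint unions $K_0\sqcup[0,1]^3$ and $K_1\sqcup[0,1]^3$. By (D1) and (D2), both have cohomological dimension $3$ for every nonzero coefficient group. The first has stable cohomotopy dimension at most $3$, so its invariant $\sw$ equals $3$ by (i) and (ii). The second contains $K_1$, so its invariant $\sw$ is infinite. Theorem \ref{JQ} completes the proof.
\end{proof}

\section{The dichotomy}

This section proves Theorem \ref{main0}(i). The first lemma is the argument of \cite[Lemma 3.1]{Tsukamoto}, stated so that it also covers $K$-theory.

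\begin{lemma}[Estimate from below]\label{below}
Let $h$ be ordinary cohomology with coefficients in a field, or complex $K$-theory mod $p$ for a prime $p\ge5$. Let $q\ge1$, let $P$ be a finite simplicial complex, and let $D$ be a subcomplex containing $P^{(q-1)}$. Suppose that $A$ is a closed subset of a compactum $K$, and that a map $f:(K,A)\to(P,D)$ induces a nonzero homomorphism in $h^*$. Then $\sw(K)\ge q$.

In particular, $\sw(K)\ge\dimf K$ for every compactum $K$.
\end{lemma}

\begin{proof}
The theory $h$ is multiplicative and its coefficient ring is a graded field. So the K\"unneth map is an isomorphism for finite CW pairs, and by continuity for compact metrizable pairs. Let $A_n\subset K^n$ and $D_n\subset P^n$ be the sets of points with at least one coordinate in $A$ and in $D$, respectively. Then $f^n:(K^n,A_n)\to(P^n,D_n)$ induces a nonzero homomorphism.

A cell of $P^n$ of dimension less than $qn$ has a factor of dimension less than $q$, so it lies in $D_n$. If $w(f^n)<qn$, then $f^n$ is homotopic, as a map of pairs, to a map with image in $D_n$. It then induces zero, which is a contradiction. Hence $w(f^n)\ge qn$ for all $n$, and Lemma \ref{translate} gives $\sw(K)\ge q$.

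For the last assertion, take a nonzero class in $H^q(K,A;F)$ with $q\ge1$. It is pulled back from a finite simplicial pair $(P,P_0)$. The homomorphism $H^q(P,P_0\cup P^{(q-1)};F)\to H^q(P,P_0;F)$ is onto, so the first assertion applies with $D=P_0\cup P^{(q-1)}$.
\end{proof}

The next lemma is a version of Edwards' criterion \cite[Theorem 4.2]{Walsh}. It is essential for us that $k$ can be arbitrarily large, so we give a proof.

\begin{lemma}\label{gap}
Let $k>d\ge2$, and let $K$ be a compactum with $\dim_\Z K\le d$. For every map $f$ from $K$ to a finite simplicial complex $P$ there are a finite simplicial complex $P'$ and maps $f':K\to P'$ and $\pi:P'\to P$ such that
\begin{itemize}
\item[(a)] $\pi(c(f'(x)))\subset c(f(x))$ for all $x\in K$;
\item[(b)] $\pi$ maps the $k$-skeleton of $P'$ into $P^{(d)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first build a CW complex $E\supset P^{(d)}$ with subcomplexes $E_\sigma$ indexed by the simplices of $P$. If $\dim\sigma\le d$, put $E_\sigma=\sigma$. Treat the other simplices in order of increasing dimension. For such a $\sigma$, form $E_\sigma$ from $\bigcup_{\tau\subsetneq\sigma}E_\tau$ by attaching new cells of dimension at least $k+1$ so as to kill the homotopy groups in all degrees $\ge k$. Let $E$ be the union of the $E_\sigma$.

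By construction $E^{(k)}=P^{(d)}$ and $E_\sigma^{(k)}=\sigma^{(d)}$. Hence $E_\sigma$ is simply connected, and $\pi_i(E_\sigma)=0$ unless $d\le i<k$. Since simplices are contractible, the identity of $P^{(d)}$ extends to a map $r:E\to P$ with $r(E_\sigma)\subset\sigma$ for all $\sigma$.

Take $X_j$, $p_j$ and $f_j$ as in Subsection \ref{approx}. We claim that for some $j$ there is a map
\begin{equation}\label{eq:carried}
\varphi:X_j\to E\quad\text{with}\quad\varphi(X_j(\sigma))\subset E_\sigma\ \text{ for all }\sigma.
\end{equation}
On $X_j(P^{(d)})$ take $\varphi=f_j$. Go through the remaining simplices in order of increasing dimension. At $\sigma$ we have to extend a given map $X_j(\partial\sigma)\to E_\sigma$ over $X_j(\sigma)$. The Postnikov tower of $E_\sigma$ is a finite tower of principal fibrations. The successive obstructions to lifting through it lie in the groups
$$H^{i+1}\bigl(X_j(\sigma),X_j(\partial\sigma);\pi_i(E_\sigma)\bigr),\qquad d\le i<k,$$
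and they are natural with respect to the bonding maps. By (D1) and \eqref{eq:die}, each obstruction vanishes once we increase $j$ and compose all maps constructed so far with the bonding map. There are finitely many simplices and finitely many stages in each tower, so the process ends. This proves the claim.

Let $P'$ be $X_j$ with a triangulation in which every $X_j(\sigma)$ is a subcomplex. We may assume that $\varphi$ is cellular and still satisfies \eqref{eq:carried}. Indeed, argue by induction on $\dim\sigma$. Extend the homotopy already constructed on $X_j(\partial\sigma)$ to a homotopy of maps $X_j(\sigma)\to E_\sigma$, and then apply cellular approximation in $E_\sigma$ relative to $X_j(\partial\sigma)$.

Put $f'=p_j$ and $\pi=r\circ\varphi$. Property (b) holds because $r(E^{(k)})=P^{(d)}$. For (a), let $\sigma=c(f(x))$. The subcomplex $X_j(\sigma)$ contains $f'(x)$, so it contains $c(f'(x))$, and $\pi$ maps it into $\sigma$.
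\end{proof}

\begin{lemma}[Estimate from above]\label{above1}
If $\sw(K)<\infty$, then $\sw(K)\le\max\{2,\dim_\Z K\}$.
\end{lemma}

\begin{proof}
We may assume that $d=\max\{2,\dim_\Z K\}$ is finite. Fix a real number $C>\sw(K)$. Let $f$ be a map from $K$ to a finite simplicial complex $P$ of dimension $m$. Given $k>d$, take $P'$, $f'$ and $\pi$ from Lemma \ref{gap}.

By Lemma \ref{translate}, for all large $n$ the map $(f')^n$ has a modification $g$ with image in the $\lfloor Cn\rfloor$-skeleton of $(P')^n$. By (a), the map $\pi^n\circ g$ is a modification of $f^n$. For each $x\in K^n$, the dimensions of the simplices $c(g(x)_i)$ add up to at most $Cn$. So at most $Cn/k$ coordinates of $g(x)$ lie outside the $k$-skeleton of $P'$. By (b), the map $\pi$ sends all the other coordinates into $P^{(d)}$. Therefore
$$w(f^n)\le dn+\frac{mCn}{k}\qquad\text{for all large }n.$$
The numbers $m$ and $C$ do not depend on $k$. Letting $k\to\infty$ gives $\limsup_nw(f^n)/n\le d$. Since $f$ is arbitrary, Lemma \ref{translate} gives $\sw(K)\le d$.
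\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}(i)]
The inequality is part of Lemma \ref{below}. Suppose that $\sw(K)<\infty$. As in \cite{Tsukamoto}, we pass to powers of $K$. By \eqref{eq:sw}, Lemma \ref{above1} applies to $K^n$. Together with \eqref{eq:powers} it gives
$$n\sw(K)=\sw(K^n)\le\max\{2,\dim_\Z K^n\}\le n\dimf K+2.$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Alphabets of finite stable cohomotopy dimension}

This section proves Theorem \ref{main0}(ii). Throughout, $d\ge0$ is an integer, $K$ is a compactum with $\dims K\le d$, and $f$ is a map from $K$ to a finite simplicial complex $P$. The point of the next lemma is that the threshold $z_0$ does not depend on $Z$.

\begin{lemma}\label{padding}
There is an integer $z_0\geq 2$ such that, for every integer $z\ge z_0$ and every complex $Z$ of dimension at most $z$, the map $f\times\id_Z:K\times Z\to P\times Z$ satisfies
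$$w(f\times\id_Z)\le z+d.$$
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $z_0$.} Let $m=\dim P$, and take $X_j$, $p_j$ and $f_j$ as in Subsection \ref{approx}. For fixed $j$, the groups $\pi_s^q(X_j(\sigma),X_j(\partial\sigma))$ with $q>d$ are finitely generated, and only finitely many of them are nonzero. By \eqref{eq:die} we can choose indices $0=j_0\le j_1\le\cdots\le j_m$ with the following property, where $Y_t=X_{j_t}$. For $1\le t\le m$, for every simplex $\sigma$ of $P$ and for every $q>d$, the homomorphism
\begin{equation}\label{eq:zero}
\pi_s^q\bigl(Y_{t-1}(\sigma),Y_{t-1}(\partial\sigma)\bigr)\longrightarrow\pi_s^q\bigl(Y_t(\sigma),Y_t(\partial\sigma)\bigr)
\end{equation}
is zero. Put $z_0=2+\max_{0\le t\le m}\dim Y_t$.

\emph{Step 2: the induction.} Now let $z\ge z_0$ and $\dim Z\le z$. Put $N=z+d$ and $R=P\times Z$. Then $N\ge2$ and $\dim R\le N+m$, and
\begin{equation}\label{eq:range}
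\dim(Y_t\times Z)\le2N-1\qquad(0\le t\le m).
\end{equation}
For a subcomplex $B\subset R$, write $Y_t[B]$ for the preimage of $B$ under $f_{j_t}\times\id_Z$. For $t=0,\dots,m$ we shall construct maps
$$g_t:Y_t[R^{(N+t)}]\to R^{(N)}$$
such that $g_t(Y_t[e])\subset e^{(N)}$ for every cell $e$ of $R$ with $\dim e\le N+t$. Once this is done, $g_m\circ(p_{j_m}\times\id_Z)$ is a modification of $f\times\id_Z$ with image in $R^{(N)}$, and the lemma follows.

Let $g_0$ be the restriction of $f_{j_0}\times\id_Z$. Suppose that $g_{t-1}$ has been constructed. On $Y_t[R^{(N+t-1)}]$, define $g_t$ to be the composition of $g_{t-1}$ with the bonding map $Y_t\times Z\to Y_{t-1}\times Z$. It remains to show, for each cell $e$ of dimension $N+t$, that the resulting map $Y_t[\partial e]\to e^{(N)}$ extends to a map $Y_t[e]\to e^{(N)}$. Extensions for different cells $e$ overlap only where $g_t$ is already defined, so they fit together.

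\emph{Step 3: extension over one cell.} Write $e=\sigma\times\tau$, with $\sigma$ a simplex of $P$ and $\tau$ a cell of $Z$. Put $T=e^{(N)}$. This is an $(N-1)$-connected finite complex of dimension $N\ge2$, so it is homotopy equivalent to a wedge of finitely many, say $\ell$, spheres $S^N$. Hence $QT\simeq(QS^N)^\ell$. By the Freudenthal suspension theorem, the inclusion $T\to QT$ is $(2N-1)$-connected.

The composition of $g_{t-1}:Y_{t-1}[\partial e]\to T$ with $T\to QT$ determines classes $\xi_1,\dots,\xi_\ell\in\pi_s^N(Y_{t-1}[\partial e])$. For every $u$ we have
$$\bigl(Y_u[e],Y_u[\partial e]\bigr)=\bigl(Y_u(\sigma),Y_u(\partial\sigma)\bigr)\times(\tau,\partial\tau).$$
So the coboundaries $\delta\xi_i$ lie in
$$\pi_s^{N+1}\bigl(Y_{t-1}[e],Y_{t-1}[\partial e]\bigr)\cong\pi_s^{N+1-\dim\tau}\bigl(Y_{t-1}(\sigma),Y_{t-1}(\partial\sigma)\bigr).$$
This suspension isomorphism commutes with the bonding maps. Since $\dim\tau\le z$, we have $N+1-\dim\tau>d$. By \eqref{eq:zero}, the classes $\delta\xi_i$ pull back to zero at level $t$.

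By exactness, the pullbacks of the $\xi_i$ to $Y_t[\partial e]$ extend to classes on $Y_t[e]$. By the homotopy extension property, the composition $Y_t[\partial e]\to T\to QT$ then extends to a map $Y_t[e]\to QT$. The polyhedron $Y_t[e]$ has dimension at most $2N-1$ by \eqref{eq:range}, and $\pi_i(QT,T)=0$ for $i\le2N-1$. Hence this map can be deformed into $T$ relative to $Y_t[\partial e]$. This is the required extension.
\end{proof}

\begin{lemma}[Estimate from above]\label{above2}
With $z_0$ as in Lemma \ref{padding}, we have $w(f^n)\le dn+z_0$ for all $n\in\N$.
\end{lemma}

\begin{proof}
For $n=1$, apply Lemma \ref{padding} with $z=z_0$ and $Z$ a point. Suppose that $g:K^n\to P^n$ is a modification of $f^n$ with image in $Z=(P^n)^{(z)}$, where $z=dn+z_0$. Lemma \ref{padding} gives a modification
$$g':K\times Z\to(P\times Z)^{(z+d)}$$
of $f\times\id_Z$. For $(x,y)\in K\times K^n$ we have
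$$g'(x,g(y))\in c(f(x))\times c(g(y))\subset c(f(x))\times c(f^n(y)).$$
Thus $(x,y)\mapsto g'(x,g(y))$ is a modification of $f^{n+1}$. Its image lies in the skeleton of $P^{n+1}$ of dimension $z+d=d(n+1)+z_0$.
\end{proof}

Theorem \ref{main0}(ii) follows by applying Lemma \ref{above2} to the map $f$ of Lemma \ref{translate}(a).

\section{Two infinite-dimensional continua}

This section proves parts (iii) and (iv) of Theorem \ref{main0}. A map is \textbf{essential} if it is not homotopic to a constant map. We write $\map(L,Y)$ for the space of unpointed maps. We say that $Y$ is \textbf{$L$-null} if the inclusion of the constant maps $Y\to\map(L,Y)$ is a weak equivalence.

\subsection{The construction}
The following lemma follows the method of \cite{DranAlex,DW,Levin}; see also \cite[\S7]{DranSurvey}. We prove it in the form we need.

\begin{lemma}\label{construct}
Let $Y$ be a connected CW complex all of whose homotopy groups are finite. Let $\mathcal L$ be a nonempty countable family of connected countable CW complexes such that $Y$ is $L$-null for every $L\in\mathcal L$. Let $P$ be a compact polyhedron and $u:P\to Y$ an essential map. Then there are a continuum $K$ and a map $f:K\to P$ such that $u\circ f$ is essential and every $L\in\mathcal L$ is an absolute extensor for $K$.
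\end{lemma}

\begin{proof}
All conditions on $L$ are homotopy invariant, so we may take each $L$ to be a countable simplicial complex.

\emph{Step 1: one extension problem.} Let $A\subset P$ be a subpolyhedron, $L\in\mathcal L$, and $\varphi:A\to L$ a map. We construct a compact polyhedron $P'$ and a piecewise linear map $\pi:P'\to P$ such that $u\circ\pi$ is essential and $\varphi\circ\pi:\pi^{-1}(A)\to L$ extends over $P'$.

By the homotopy extension property we may assume that $\varphi$ is piecewise linear. Extend it piecewise linearly over a regular neighbourhood $V$ of $A$. Let $B$ be the closure of $P\setminus V$, so that $A\cap B=\emptyset$. Put
$$\widetilde P=(B\times L)\cup\{(x,\varphi(x)):x\in V\}\subset P\times L,$$
and let $\pi:\widetilde P\to P$ be the first projection. The second projection $\widetilde P\to L$ agrees with $\varphi\circ\pi$ on $\pi^{-1}(A)$.

The space $\widetilde P$ is the pushout of $B\times L\leftarrow B\cap V\to V$, and $P$ is the pushout of $B\leftarrow B\cap V\to V$. The map $\pi$ is induced by the projection $B\times L\to B$ and the identity maps of $B\cap V$ and $V$. Since $B\cap V\to V$ is a cofibration, $\map(\,\cdot\,,Y)$ turns both pushouts into homotopy pullbacks. Since $Y$ is $L$-null, the map
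$$\map(B,Y)\to\map(B\times L,Y)=\map(B,\map(L,Y))$$
is a weak equivalence. Hence $\map(P,Y)\to\map(\widetilde P,Y)$ is a weak equivalence, and $u\circ\pi$ is essential on $\widetilde P$.

Exhaust $L$ by an increasing sequence of finite subcomplexes $L_k\supset\varphi(V)$. The compact polyhedra $\widetilde P_k=\widetilde P\cap(P\times L_k)$ exhaust $\widetilde P$. The groups $\pi_1\map(\widetilde P_k,Y)$, based at a constant map, are finite, because $\widetilde P_k$ is a finite complex and the homotopy groups of $Y$ are finite. So their $\varprojlim^1$ is trivial. By the Milnor exact sequence \cite[IX.3.1]{BK}, a map $\widetilde P\to Y$ which is null-homotopic on every $\widetilde P_k$ is null-homotopic. Therefore $u\circ\pi$ is essential on some $\widetilde P_k$, and we take $P'=\widetilde P_k$.

\emph{Step 2: all extension problems.} We construct an inverse sequence $P=P_1\leftarrow P_2\leftarrow\cdots$ of triangulated compact polyhedra and piecewise linear maps. A \emph{problem of level $i$} consists of a subcomplex $A$ of an iterated barycentric subdivision of $P_i$, a member $L$ of $\mathcal L$, and a homotopy class of maps $A\to L$. There are countably many problems of each level, and we enumerate them as soon as $P_i$ is constructed. Fix a surjection $s\mapsto(i(s),l(s))$ from $\N$ onto $\N\times\N$ with $i(s)\le s$. To obtain $P_{s+1}$, pull back the $l(s)$-th problem of level $i(s)$ to $P_s$, and apply Step 1 to it and to the essential map $P_s\to P\to Y$.

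Let $K'=\varprojlim P_s$, with projections $q_s:K'\to P_s$. For a CW complex $M$, the set of homotopy classes $[K',M]$ is the direct limit of the sets $[P_s,M]$. Hence $u\circ q_1$ is essential.

Let $C\subset K'$ be closed, and let $\psi:C\to L$ be a map with $L\in\mathcal L$. Since $C=\varprojlim q_i(C)$, the map $\psi$ is homotopic to $\varphi\circ q_i|_C$ for some $i$ and some $\varphi:q_i(C)\to L$. The map $\varphi$ extends over a neighbourhood of $q_i(C)$, and so over a subcomplex $A\supset q_i(C)$ of an iterated barycentric subdivision. This is a problem of level $i$, and it was solved at some stage. So $\varphi\circ q_i|_C$ extends over $K'$, and by Borsuk's theorem so does $\psi$. Thus every $L\in\mathcal L$ is an absolute extensor for $K'$, and hence for all its closed subsets.

\emph{Step 3: connectedness.} Suppose that $u\circ q_1$ is null-homotopic on every component of $K'$. It is then null-homotopic on a neighbourhood of each component, and this neighbourhood can be taken open and closed. By compactness, $K'$ has a finite partition into open and closed sets on each of which $u\circ q_1$ is null-homotopic. As $Y$ is connected, $u\circ q_1$ is null-homotopic, a contradiction. So $u\circ q_1$ is essential on some component $K$, and we take $f=q_1|_K$.
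\end{proof}

\subsection{A continuum of finite stable cohomotopy dimension}
We use the following consequence of Miller's theorem \cite{Miller}. It goes back to McGibbon \cite{McGibbon} and is a special case of \cite[Theorem 1.1]{Levy}.

\begin{theorem}\label{sullivan}
Let $L$ be a connected infinite loop space whose fundamental group is a torsion group. Let $Y$ be a simply connected finite CW complex which is $p$-complete for some prime $p$. Then $Y$ is $L$-null.
\end{theorem}

\begin{lemma}\label{QS}
If $QS^k$ is an absolute extensor for a compactum $K$ for every $k\ge2$, then $\dims K\le2$.
\end{lemma}

\begin{proof}
Fix $q\ge3$. By hypothesis, the restriction $\pi_s^{q-1}(B)\to\pi_s^{q-1}(A)$ is onto for all closed $A\subset B\subset K$. By the Mayer--Vietoris sequence, the restriction
$$\pi_s^q(B_1\cup B_2)\to\pi_s^q(B_1)\oplus\pi_s^q(B_2)$$
is therefore injective for all closed $B_1,B_2\subset K$. A class in $\pi_s^q(K)$ vanishes on a closed neighbourhood of each point, because $QS^q$ is connected. Finitely many such neighbourhoods cover $K$, so $\pi_s^q(K)=0$. In the exact sequence
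$$\pi_s^{q-1}(K)\to\pi_s^{q-1}(A)\to\pi_s^q(K,A)\to\pi_s^q(K)$$
the first map is onto and the last group is zero. Hence $\pi_s^q(K,A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}(iii)]
Fix a prime $p$. Let $Y$ be a compact polyhedron homotopy equivalent to the Moore space $S^3\cup_pe^4$. It is $2$-connected and not contractible. By Serre's theorem its homotopy groups are finite $p$-groups, so it is $p$-complete. Let $\mathcal L$ consist of countable CW models of the spaces
$$QS^k\ \ (k\ge2),\qquad\EM(\Z/\ell,1)\ \ (\ell\text{ prime}),\qquad\EM(\Q,1).$$
For $L$ in the first two families, $Y$ is $L$-null by Theorem \ref{sullivan}. The reduced cohomology of $\EM(\Q,1)$ with coefficients in any finite abelian group vanishes, so $Y$ is also $\EM(\Q,1)$-null, by obstruction theory.

Apply Lemma \ref{construct} with $P=Y$ and $u=\id$. We obtain a continuum $K_0$ with an essential map to $Y$, for which every member of $\mathcal L$ is an absolute extensor. Lemma \ref{QS} gives $\dims K_0\le2$, and (D4) gives $\dim_FK_0\le1$ for every prime field $F$. The continuum $K_0$ is not a point, since it carries an essential map. For a two-point subset $A$ we have $H^1(K_0,A;F)\ne0$, so $\dim_FK_0=1$.

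By (D2), $\dim_\Z K_0\le2$. If $K_0$ were finite-dimensional, (D1) would give $\dim K_0\le2$. Every map from $K_0$ to the $2$-connected polyhedron $Y$ would then be null-homotopic, which is false. Hence $\dim K_0=\infty$.
\end{proof}

\subsection{A continuum of finite integral dimension and infinite mean dimension}

\begin{proof}[Proof of Theorem \ref{main0}(iv)]
Let $h$ be complex $K$-theory mod $p$, with $p\ge5$. Let $Y$ be the base component of the space $h_0$ representing $h^0$. Its homotopy groups are $\Z/p$ in positive even degrees and zero in odd degrees. By a theorem of Anderson and Hodgkin \cite{AH}, the reduced $h$-cohomology of $\EM(\Z,3)$ vanishes in all degrees. Hence $Y$ is $\EM(\Z,3)$-null.

Let $P$ be the boundary of the $5$-simplex, and let $u:P\to Y$ represent a generator of $\pi_4(Y)$. Lemma \ref{construct}, with $\mathcal L=\{\EM(\Z,3)\}$, gives a continuum $K_1$ and a map $f:K_1\to P$ such that $u\circ f$ is essential. By (D4), $\dim_\Z K_1\le3$.

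The class $[u]\in h^0(P)$ satisfies $f^*[u]\ne0$. The inclusion of $P^{(3)}$ in the $4$-sphere $P$ is null-homotopic, so $[u]$ is the image of a class in $h^0(P,P^{(3)})$. Thus $f:(K_1,\emptyset)\to(P,P^{(3)})$ induces a nonzero homomorphism in $h^*$. Lemma \ref{below}, with $q=4$, gives $\sw(K_1)\ge4$.
\end{proof}

\end{document}
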